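\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tA}{\tilde{\mathcal A}}
\newcommand{\tU}{\tilde{\mathcal U}}

\title[Fixed angle scattering near a constant sound speed]{A short proof of stability in fixed angle inverse scattering near a constant sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Potenciano-Machado and Salo showed that the boundary response to one plane wave gives a H\"older bound for the distance of a nearly constant sound speed from the constant. We give a short, self-contained proof of their theorem, valid for every H\"older exponent below one. The linearized problem is handled by one energy identity on characteristic planes. No time reversal operator or Neumann series is needed, and the normal derivative is never estimated in terms of the data.

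\medskip
\noindent\textbf{Keywords:} inverse scattering, wave equation, energy identity, H\"older stability.

\noindent\textbf{2020 Mathematics Subject Classification:} 35R30, 35L05.
\end{abstract}

\maketitle

\section{Introduction and main result}

In sonar and ultrasound imaging one sends waves into a medium and tries to learn about the medium from what comes out. This note concerns the case where just one plane wave is sent. Let $n\ge2$, let $\Omega$ be the open unit ball of $\R^n$, and write $x=(y,z)\in\R^{n-1}\times\R$. The medium is described by a real function $\eta$, the inverse square of the sound speed, such that for some $M>1$
\begin{equation}\label{eq:eta}
\eta=1\ \text{ outside }\Omega,\qquad M^{-1}\le\eta\le M\ \text{ in }\R^n.
\end{equation}
A plane wave incident in the $z$ direction produces the solution of
\begin{equation}\label{eq:main}
(\eta\,\p_t^2-\Delta)\tU=0,\qquad \tU=\delta(t-z)\ \text{ for }t<-1.
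\end{equation}
Given $T>1$, the measurement is
\[
\tA(\eta-1)=\tU|_\Sigma,\qquad \Sigma=\{(x,t):\ x\in\p\Omega,\ z<t<T\}.
\]
We measure distributions on $\Sigma$ in the weak norm
\[
\norm{g}_*=\sup\{|\langle g,\psi\rangle|:\ \psi\in C_c^\infty(\Sigma),\ \norm{\psi}_{C^5}\le1\}.
\]

\begin{Theorem}\label{thm:main}
For each $n\ge2$ there is $T=T(n)>1$ with the following property. Given $s_0\ge0$, $\mu\in(0,1)$ and $M>1$, there are $s_1>s_0$, $\varrho>0$ and $C>0$ such that
\[
\norm{\eta-1}_{H^{s_0}(\R^n)}\le C\,\norm{\tA(\eta-1)-\tA(0)}_*^{\mu}
\]
whenever $\eta$ satisfies \eqref{eq:eta}, $\norm{\eta-1}_{L^2(\R^n)}\le\varrho$ and $\norm{\eta-1}_{H^{s_1}(\R^n)}\le M$.
\end{Theorem}

This contains the main result of Ma, Potenciano-Machado and Salo \cite[Theorem 1.1]{MPS}. There $\eta-1$ is assumed small in $H^{s_0}$ and supported away from $\p\Omega$, and the data are measured in the space of restrictions to $\Sigma$ of elements of $H^{-5}((-T,T);H^{1/2}(\p\Omega))$. If $G$ is any extension of $g$ to the latter space and $\psi\in C_c^\infty(\Sigma)$, then
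\[
|\langle g,\psi\rangle|\le\norm{G}_{H^{-5}H^{1/2}}\norm{\psi}_{H^5_0H^{-1/2}}\le C\norm{G}_{H^{-5}H^{1/2}}\norm{\psi}_{C^5}.
\]
Thus $\norm{g}_*$ is at most a constant times the norm used in \cite{MPS}.

Stability near a constant sound speed, with stronger norms on the data, goes back to Romanov \cite{Ro}; see the account in \cite{ORS}. Oksanen, Rakesh and Salo \cite{ORS} proved that any smooth nonconstant $\eta$ can be distinguished from $1$ by one plane wave. Their result needs no smallness, but it is qualitative and uses data on all of $\p\Omega\times(-\infty,T]$. The scheme of \cite{MPS} has recently been carried over to elastic waves in \cite{LMOSZ}. For the corresponding problem with a potential, see \cite{RS}.

We follow the general plan of \cite{MPS}: linearize, and then absorb the quadratic error by interpolation, as in Stefanov and Uhlmann \cite{SUlin}. Most of the work in \cite{MPS} goes into a Lipschitz estimate for the linearized problem. Following \cite{SUtat}, it is obtained by constructing a time reversal operator, bounding normal derivatives by Dirichlet data, and summing a Neumann series.

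Our observation is that this Lipschitz estimate is not needed. The energy leaving $\Omega$ is the boundary integral of a product of two factors. One factor is the linearized data. The other contains the unmeasured normal derivative, but it is linear in $\eta-1$ and so is bounded by a high Sobolev norm of $\eta-1$. This loss of derivatives is harmless, since the last step is an interpolation in any case.

The remaining ingredients have precedents. Progressing wave expansions and energy identities on the plane $t=z$ are used in \cite{RS,MPS}, and local energy decay is used in \cite{Hr,MPS}. The transport equations are combined into an elliptic equation for the unknown also in \cite{LMOSZ}. We prove what we need of all these from two textbook facts. Write $\Box=\p_t^2-\Delta$.

\begin{itemize}
\item[(F1)] \emph{Energy estimate} \cite[Chapter 3, \S8]{LM}. Let $M^{-1}\le\eta\le M$, and let $G\in L^2(\R^n\times(-T,T))$ vanish for $t<-1$. Then $(\eta\,\p_t^2-\Delta)v=G$ has a solution $v\in C([-T,T];H^1)\cap C^1([-T,T];L^2)$ vanishing for $t<-1$, and
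\[
\sup_{|t|\le T}\big(\norm{v(t)}_{H^1}+\norm{\p_tv(t)}_{L^2}\big)\le C(M,T)\norm{G}_{L^2}.
\]
\item[(F2)] \emph{Fundamental solution} \cite[\S6.2]{Ho}. The operator $\Box$ has a fundamental solution $E$ that is supported in $\{|x|\le t\}$, smooth in $\{|x|<t\}$, and homogeneous of degree $1-n$. In particular $E$ has finite order $d=d(n)$. If a distribution $G$ vanishes for $t<-1$, then $E*G$ is the only solution of $\Box u=G$ vanishing for $t<-1$, both in $\R^{n+1}$ and in the slab $|t|<T$.
\end{itemize}

From now on $f=\eta-1$. We write $H_j(\tau)=\tau_+^j/j!$, so that $H_0$ is the Heaviside function, and $H_{-1}=\delta$. The forward problem is settled by the next statement.

\begin{Proposition}\label{prop:forward}
Assume \eqref{eq:eta}, and let $v$ be the solution in \textup{(F1)} for $G=-fH_0(t-z)$. Then
\[
\tU=\delta(t-z)+\p_t^3v
\]
is the unique solution of \eqref{eq:main} in $\bigcup_{k\ge0}H^{-k}((-T,T);H^1_{\mathrm{loc}}(\R^n))$.
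\end{Proposition}

Boundary values in this class are defined by applying the trace operator $H^1(\Omega)\to L^2(\p\Omega)$ in the $x$ variable. This commutes with $\p_t$, and it agrees with ordinary restriction wherever the distribution is a $C^1$ function.

The linearization of $\tA$ at $0$ will be
\begin{equation}\label{eq:L}
Lf=\p_t^2U|_\Sigma,\qquad\text{where } U=-E*\big(f(x)\delta(t-z)\big).
\end{equation}
The following estimate takes the place of the Lipschitz bound in \cite{MPS}.

\begin{Proposition}\label{prop:linear}
There are $T>1$, $N>n/2$ and $C>0$, depending only on $n$, such that
\begin{equation}\label{eq:linear}
\norm{f}_{L^2}^2\le C\big(h\norm{f}_{H^N}^2+h^{-5}\norm{Lf}_*\norm{f}_{H^N}\big)
\end{equation}
for all $0<h\le1$ and all real $f\in H^N(\R^n)$ supported in $\overline\Omega$.
\end{Proposition}

Section \ref{sec:nonlinear} deduces Theorem \ref{thm:main} from these two propositions. Proposition \ref{prop:linear} is proved in Section \ref{sec:linear}, and Proposition \ref{prop:forward} in the Appendix.

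\section{The nonlinear map. Proof of Theorem \ref{thm:main}}\label{sec:nonlinear}

We first check that the error of linearization is quadratic.

\begin{Lemma}\label{lem:born}
If $\eta=1+f$ satisfies \eqref{eq:eta}, then
\[
\norm{\tA(f)-\tA(0)-Lf}_*\le C(n,M,T)\norm{f}_{L^\infty}\norm{f}_{L^2}.
\]
\end{Lemma}

\begin{proof}
Let $v$ be as in Proposition \ref{prop:forward}, and let $r$ be the solution of $\Box r=-f\p_tv$ given by (F1). Two applications of (F1) show that
\begin{equation}\label{eq:r}
\sup_{|t|\le T}\norm{r(t)}_{H^1}\le C\norm{f}_{L^\infty}\sup_{|t|\le T}\norm{\p_tv(t)}_{L^2}\le C\norm{f}_{L^\infty}\norm{f}_{L^2}.
\end{equation}
Since $\Box v=-fH_0(t-z)-f\p_t^2v$, we have $\Box(\p_tv-\p_t^2r)=-f\delta(t-z)$. Hence $\p_tv-\p_t^2r=U$ by (F2), and
\[
\tU-\delta(t-z)-\p_t^2U=\p_t^4r.
\]
For $\psi\in C_c^\infty(\Sigma)$ it follows that $\langle\tA(f)-\tA(0)-Lf,\psi\rangle=\int_\Sigma r\,\p_t^4\psi\,dS\,dt$. Now use the trace theorem and \eqref{eq:r}.
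\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T$ and $N$ from Proposition \ref{prop:linear}. Increasing $N$ preserves \eqref{eq:linear}, so we may assume $N\ge s_0$. Fix $\gamma>0$ so small that $17\gamma<1$ and $1+17\gamma\le1/\mu$, and put
\[
s_1=N(1+\gamma)/\gamma,\qquad a=\norm{f}_{H^N},\qquad \varepsilon=\norm{\tA(f)-\tA(0)}_*.
\]
H\"older's inequality on the Fourier side gives
\begin{equation}\label{eq:interp}
a^{1+\gamma}\le\norm{f}_{L^2}\norm{f}_{H^{s_1}}^{\gamma}\le M^\gamma\norm{f}_{L^2}\le M^\gamma\varrho.
\end{equation}
Thus $a$ is as small as we wish if $\varrho$ is small, and we may assume $0<a\le1$.

Lemma \ref{lem:born} and Sobolev embedding give $\norm{Lf}_*\le\varepsilon+Ca^2$. We insert this in \eqref{eq:linear} with $h=a^{3\gamma}$, and bound the left side from below by \eqref{eq:interp}:
\[
a^{2+2\gamma}\le C\big(a^{2+3\gamma}+a^{3-15\gamma}+\varepsilon\,a^{1-15\gamma}\big).
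\]
Here $C$ does not depend on $f$ or $\varrho$. Dividing by $a^{2+2\gamma}$, we get
\[
1\le C\big(a^{\gamma}+a^{1-17\gamma}\big)+C\varepsilon\,a^{-1-17\gamma}.
\]
For small $\varrho$ the first term on the right is at most $1/2$. Then $a^{1/\mu}\le a^{1+17\gamma}\le2C\varepsilon$, and so $\norm{f}_{H^{s_0}}\le a\le(2C\varepsilon)^\mu$.
\end{proof}

\section{The linearized map. Proof of Proposition \ref{prop:linear}}\label{sec:linear}

Let $U$ be as in \eqref{eq:L}, with $f$ real and supported in $\overline\Omega$. In the coordinates $(x,\tau)$, where $\tau=t-z$, the wave operator is $2\p_z\p_\tau-\Delta$. We work with
\[
w(x,\tau)=(\p_tU)(x,z+\tau),\qquad\tau>0.
\]
Since $\Box U=0$ for $t>z$, we have
\begin{equation}\label{eq:w}
\Delta w=2\p_z\p_\tau w.
\end{equation}
Note that on $\p\Omega$ the derivative $w_\tau$ is exactly the data $Lf$, written in the new coordinates.

\subsection{The progressing wave expansion}

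\begin{Lemma}\label{lem:expansion}
There is $N=N(n)>n/2+2$ such that, for $f\in H^N(\R^n)$, the function $w$ is of class $C^6$ on $\R^n\times[0,\infty)$. Moreover,
\begin{gather}
\norm{w}_{C^6(\overline\Omega\times[0,T])}\le C(n,T)\norm{f}_{H^N}\quad\text{for every }T>1,\label{eq:wbound}\\
4\,\p_z^2w(x,0)=-\Delta f(x).\label{eq:transport}
\end{gather}
\end{Lemma}

\begin{proof}
Let $m=d+8$, with $d$ the order of $E$, and take $N>3m+1+n/2$. Then $\norm{f}_{C^{3m+1}}\le C\norm{f}_{H^N}$. Define
\[
a_0(y,z)=-\frac12\int_{-1}^zf(y,\zeta)\,d\zeta,\qquad
a_j(y,z)=\frac12\int_{-1}^z(\Delta a_{j-1})(y,\zeta)\,d\zeta\quad(1\le j\le m).
\]
The function $a_j$ is of class $C^{3m+1-2j}$ and is supported in $\{|y|\le1,\ z\ge-1\}$. The formula $\Box(a_jH_j(\tau))=2(\p_za_j)H_{j-1}(\tau)-(\Delta a_j)H_j(\tau)$ makes the following sum telescope:
\[
\Box\sum_{j=0}^ma_jH_j(\tau)=-f\delta(\tau)-G,\qquad G=(\Delta a_m)H_m(\tau).
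\]
By the uniqueness in (F2),
\[
U=\sum_{j=0}^ma_jH_j(\tau)+E*G.
\]

The function $G$ is of class $C^{m-1}=C^{d+7}$ and is supported in $\{|y|\le1,\ -1\le z\le t\}$. Hence $E*G\in C^7(\R^{n+1})$. On each compact set, the $C^7$ norms of $E*G$ and of the $a_j$ are at most $C\norm{f}_{C^{3m+1}}$. This proves the regularity of $w$ and \eqref{eq:wbound}.

Both $E$ and $G$ are supported in $\{t\ge z\}$, so $E*G$ and its first derivatives vanish on $\{t=z\}$. Therefore $w(\cdot,0)=a_1$, and $4\p_z^2a_1=2\p_z\Delta a_0=-\Delta f$.
\end{proof}

\subsection{The energy estimates}

Let $f\in H^N(\R^n)$, and consider the energy
\[
e(\tau)=\int_\Omega|\nabla_xw(x,\tau)|^2\,dx.
\]
It controls $f$ at $\tau=0$, it is small for large $\tau$, and its rate of change has the data as a factor.

\begin{Lemma}\label{lem:energy}
With $C_n$ depending only on $n$, one has
\begin{align}
\norm{f}_{L^2}^2&\le64\,e(0),\label{eq:lower}\\
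e(\tau)&\le C_n\tau^{-2n-2}\norm{f}_{L^2}^2\qquad(\tau\ge6),\label{eq:decay}\\
e'(\tau)&=2\int_{\p\Omega}w_\tau\,(\p_\nu w-z\,w_\tau)\,dS\qquad(\tau\ge0).\label{eq:flux}
\end{align}
\end{Lemma}

\begin{proof}
Since $f$ vanishes on $\p\Omega$, \eqref{eq:transport} gives
\[
\norm{\nabla f}_{L^2}^2=-\int_\Omega f\Delta f\,dx=-4\int_\Omega\p_zf\;\p_zw(x,0)\,dx\le4\norm{\nabla f}_{L^2}\,e(0)^{1/2}.
\]
Also $\int f^2\,dx=-2\int zf\,\p_zf\,dx$, so $\norm{f}_{L^2}\le2\norm{\nabla f}_{L^2}\le8\,e(0)^{1/2}$. This is \eqref{eq:lower}.

Next let $x,x'\in\overline\Omega$, with last coordinates $z,z'$, and let $t=z+\tau$ with $\tau\ge6$. Then $|x-x'|\le2$ and $t-z'\ge\tau-2\ge4$. Thus $(x-x',t-z')$ lies in the cone $\{|x|\le t/2,\ t>0\}$. On this cone $E$ is smooth and, by homogeneity, its second derivatives are $O(t^{-n-1})$. Differentiating
\[
U(x,t)=-\int_\Omega E(x-x',t-z')f(x')\,dx'
\]
twice, we find $|\nabla_xw(x,\tau)|\le C(\tau-2)^{-n-1}\norm{f}_{L^1}$. This implies \eqref{eq:decay}.

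Finally, Green's formula and \eqref{eq:w} give
\[
e'(\tau)=2\int_{\p\Omega}w_\tau\,\p_\nu w\,dS-2\int_\Omega w_\tau\Delta w\,dx
=2\int_{\p\Omega}w_\tau\,\p_\nu w\,dS-2\int_\Omega\p_z(w_\tau^2)\,dx.
\]
The last component of the outer unit normal $\nu$ is $z$, so \eqref{eq:flux} follows from the divergence theorem.
\end{proof}

\subsection{Stability for the linearized problem}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
Fix $T=T(n)\ge7$ such that $C_n(T-1)^{-2n-2}\le1/128$. Put $\psi=\p_\nu w-z\,w_\tau$ on $\p\Omega\times[0,T-1]$. By Lemma \ref{lem:energy},
\begin{equation}\label{eq:key}
\frac1{128}\norm{f}_{L^2}^2\le e(0)-e(T-1)=-2\int_0^{T-1}\!\!\int_{\p\Omega}w_\tau\,\psi\,dS\,d\tau.
\end{equation}
By \eqref{eq:wbound}, both $\norm{w_\tau}_{L^\infty}$ and $\norm{\psi}_{C^5}$ are at most $C\norm{f}_{H^N}$ on this set.

Choose $\chi\in C_c^\infty((0,T-1))$ with $0\le\chi\le1$, $\chi=1$ on $[h,T-1-h]$, and $\norm{\chi}_{C^5}\le Ch^{-5}$. In \eqref{eq:key} write $\psi=(1-\chi(\tau))\psi+\chi(\tau)\psi$.

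The first part vanishes unless $\tau$ lies in one of two intervals of length $h$. Its contribution is therefore at most $Ch\norm{f}_{H^N}^2$.

For the second part, the map $(x,\tau)\mapsto(x,z+\tau)$ sends $\p\Omega\times(0,T-1)$ into $\Sigma$ and preserves the measure. It turns $w_\tau$ into $Lf$, and it turns $\chi\psi$ into a function in $C_c^5(\Sigma)$ with $C^5$ norm at most $Ch^{-5}\norm{f}_{H^N}$. As $Lf$ is continuous on $\Sigma$, mollification shows that such functions may be used as test functions for $\norm{Lf}_*$. So this part contributes at most $Ch^{-5}\norm{Lf}_*\norm{f}_{H^N}$, and \eqref{eq:linear} is proved.
\end{proof}

\begin{Remark}
If $\eta<1$ somewhere, the wave may reach $\p\Omega$ before the time $t=z$. The open set $\Sigma$ records neither this early part nor any term supported on $\{t=z\}$, and the proof does not use them. This is why we took the energy of $\p_tU$ rather than that of $U$: its flux contains $\p_t^2U$ itself, so the data never have to be integrated in time.
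\end{Remark}

\appendix

\section{Well-posedness of the forward problem}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
The source $-fH_0(t-z)$ is square integrable for $|t|<T$ and vanishes for $t<-1$, so (F1) applies. We have
\[
(\eta\,\p_t^2-\Delta)\,\delta(t-z)=f\delta''(t-z),\qquad(\eta\,\p_t^2-\Delta)\,\p_t^3v=-f\delta''(t-z).
\]
Hence $\tU=\delta(t-z)+\p_t^3v$ solves \eqref{eq:main}. It lies in $H^{-3}((-T,T);H^1_{\mathrm{loc}})$, because $\delta(t-z)=\p_t^2H_1(t-z)$.

For uniqueness, mollify the difference of two solutions in $t$. On a slightly shorter time interval this gives a solution $D$ of $(\eta\,\p_t^2-\Delta)D=0$ that vanishes near the initial time. It is smooth in $t$ with values in $H^1_{\mathrm{loc}}$, and hence, by the equation, with values in $H^2_{\mathrm{loc}}$. Since $2|\p_tD|\,|\nabla D|\le\sqrt M\,(\eta|\p_tD|^2+|\nabla D|^2)$, the local energy
\[
\int_{|x|<R-\sqrt M\,t}\big(\eta\,|\p_tD|^2+|\nabla D|^2\big)\,dx
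\]
is nonincreasing in $t$ for every large $R$. Thus $D=0$, and the two solutions coincide.
\end{proof}

\begin{thebibliography}{LMOSZ}

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[Hr]{Hr} Y.~Hristova, \emph{Time reversal in thermoacoustic tomography---an error estimate}, Inverse Problems \textbf{25} (2009), 055008.

\bibitem[LMOSZ]{LMOSZ} M.~Lassas, S.~Ma, L.~Oksanen, M.~Salo and J.~Zhai, \emph{Determination of an anisotropic perturbation in elastic inverse scattering}, arXiv:2604.27390.

\bibitem[LM]{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications I}, Springer, 1972.

\bibitem[MPS]{MPS} S.~Ma, L.~Potenciano-Machado and M.~Salo, \emph{Fixed angle inverse scattering for sound speeds close to constant}, SIAM J. Math. Anal. \textbf{55} (2023), 3420--3456. Numbering follows arXiv:2109.07761.

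\bibitem[ORS]{ORS} L.~Oksanen, Rakesh and M.~Salo, \emph{Rigidity in fixed angle inverse scattering for Riemannian metrics}, arXiv:2410.06864.

\bibitem[RS]{RS} Rakesh and M.~Salo, \emph{The fixed angle scattering problem and wave equation inverse problems with two measurements}, Inverse Problems \textbf{36} (2020), 035005.

\bibitem[Ro]{Ro} V.~G.~Romanov, \emph{Investigation Methods for Inverse Problems}, VSP, Utrecht, 2002.

\bibitem[SU1]{SUlin} P.~Stefanov and G.~Uhlmann, \emph{Linearizing non-linear inverse problems and an application to inverse backscattering}, J. Funct. Anal. \textbf{256} (2009), 2842--2866.

\bibitem[SU2]{SUtat} P.~Stefanov and G.~Uhlmann, \emph{Thermoacoustic tomography with variable sound speed}, Inverse Problems \textbf{25} (2009), 075011.

\end{thebibliography}

\end{document}
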